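\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Lm}{\mathscr{L}_\mu}

\title[Strong boundary singularities by the maximum principle]{Strong boundary singularities for a semilinear equation with a Hardy potential:\\ a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandle, Marcus and Moroz on the existence and uniqueness of a strongly singular separable solution of
\[-\Delta u-\frac{\mu}{x_1^2}u+u^p=0\quad\text{in}\quad\R^n_+,\]
for every $\mu<1/4$ and every subcritical $p$. All comparison functions come from one formula, and uniqueness is read off from the equation at one interior point. The proof shows that the solution is unique even if separability is not assumed. It also yields nonexistence at and above the critical exponent, and solutions with a prescribed singular set without the boundary Harnack principle.
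\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the equation
\begin{equation}\tag{$P_\mu$}\label{P}
\Lm u=u^p\quad\text{in }\R^n_+,\qquad \Lm:=\Delta+\frac{\mu}{x_1^2}.
\end{equation}
Here $n\ge2$, $p>1$, $\mu<1/4$, and the points of $\R^n_+$ are written $x=(x_1,\xi)$ with $x_1>0$ and $\xi\in\R^{n-1}$. Put
\[
\alpha:=\frac12+\sqrt{\frac14-\mu},\qquad \beta:=\frac{2}{p-1},\qquad p_c:=1+\frac{2}{n-2+\alpha}.
\]
The exponent $\alpha>1/2$ belongs to the linear part, since $\Lm x_1^\alpha=0$, and $\beta$ is the scaling exponent of \eqref{P}. The condition $p<p_c$ means that $\beta>n-2+\alpha$.

We look for solutions that have a strong singularity at the origin and decay like $x_1^\alpha$ on the rest of the boundary. More precisely, we require that for some $c>0$
\begin{equation}\label{bound}
c^{-1}x_1^{\alpha}|x|^{-\alpha-\beta}\le u(x)\le c\,x_1^{\alpha}|x|^{-\alpha-\beta}\qquad\forall x\in\R^n_+.
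\end{equation}
A function will be called \emph{separable} if it has the form $|x|^{-\beta}v(x_1/|x|)$. No other power of $|x|$ is compatible with \eqref{bound}.

Bandle, Marcus and Moroz \cite[Theorem 1.2]{BMM} proved that for $p<p_c$ exactly one separable solution satisfies \eqref{bound}. They pass to an ordinary differential equation for $v(t)$, which is singular at both ends of $(0,1)$, and solve it by upper and lower solutions. For uniqueness they analyse $t^{-\alpha}v$ and its derivative at the endpoints, and then combine two integral identities on the intervals where two solutions are ordered.

The case $\mu=0$ goes back to Gmira and V\'eron \cite{GmV}. For $0<\mu\le1/4$, Gkikas and V\'eron \cite{GV,GVnote} obtained the separable solution by minimisation in a weighted Sobolev space on the hemisphere. Their uniqueness proof is an integration by parts, justified by boundary estimates for the solution and its gradient.

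Our purpose is to give a proof that needs no singular ordinary differential equation, no integration by parts and no information on derivatives at the boundary. Its only prerequisite is the classical theory of equations with smooth coefficients in a ball. It gives the theorem in a stronger form, in which separability is a conclusion.

\begin{theorem}\label{thm-main}
Let $-\infty<\mu<1/4$ and $1<p<p_c$. Then exactly one solution of \eqref{P} satisfies \eqref{bound} for some $c>0$. This solution is separable.
\end{theorem}

Two further results of \cite{BMM} follow with little additional work. The first contains \cite[Theorem 1.3]{BMM}. It includes the case $p=p_c$, for which \cite{BMM} refers to potential theoretic methods.

\begin{theorem}\label{thm-non}
Let $-\infty<\mu<1/4$ and $p\ge p_c$. Then no positive solution of \eqref{P} satisfies the upper bound in \eqref{bound}.
\end{theorem}

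The second is \cite[Theorem 1.6]{BMM}. It was proved there by means of a Keller--Osserman bound, Ancona's boundary Harnack principle and Green function estimates. We replace all three by an explicit supersolution.

\begin{theorem}\label{thm-set}
Let $-\infty<\mu<1/4$ and $1<p<p_c$. There is $c=c(\mu,p)>0$ such that, for every nonempty closed set $F\subset\partial\R^n_+$, equation \eqref{P} has a solution $U$ with
\begin{equation}\label{boundF}
c^{-1}x_1^{\alpha}\operatorname{dist}(x,F)^{-\alpha-\beta}\le U(x)\le c\,x_1^{\alpha}\operatorname{dist}(x,F)^{-\alpha-\beta}\qquad\forall x\in\R^n_+.
\end{equation}
In particular $U$ vanishes on $\partial\R^n_+\setminus F$, and $c^{-1}\le x_1^{\beta}U(x_1,\xi)\le c$ whenever $(0,\xi)\in F$.
\end{theorem}

\begin{remark}
Several ingredients are borrowed. The subsolution and formula \eqref{power} are taken from \cite{BMM}, where they appear in polar coordinates. The observation that extremal solutions are self-similar is well known, see for instance \cite[Section 6]{BhM}. Lemma \ref{l-comp} combines the classical device of maximising the quotient of two solutions (cf.\ \cite{Kr}) with a Phragm\'en--Lindel\"of perturbation of the kind used for Hardy potentials in \cite[Section 2]{BMR}. For bounded domains and $0<\mu\le 1/4$, local boundary barriers, removability and the classification of isolated singularities can be found in \cite{GV,GVnote}. The simplification here comes from Lemma \ref{l-comp} and from the anisotropic supersolution of Section \ref{s-barriers}.
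\end{remark}

Throughout, a \emph{subsolution} is a nonnegative $C^2$ function with $\Lm u\ge u^p$, and a \emph{supersolution} is one with $\Lm u\le u^p$. Distributional solutions subject to the upper bound in \eqref{bound} are locally bounded, hence of class $C^2$, so nothing is lost by working with classical solutions.

In Section \ref{s-barriers} we write down the comparison functions. Theorems \ref{thm-main} and \ref{thm-non} are proved in Section \ref{s-sep}, and Theorem \ref{thm-set} in Section \ref{s-set}.

\section{Construction of sub and supersolutions}\label{s-barriers}

For a positive smooth function $Q$ and $a,q\in\R$, the product rule gives
\begin{equation}\label{identity}
\frac{\Lm(x_1^aQ^{-q})}{x_1^aQ^{-q}}
=\frac{a(a-1)+\mu}{x_1^2}
+\frac qQ\left[(q+1)\frac{|\nabla Q|^2}{Q}-\Delta Q-2a\frac{\partial_1Q}{x_1}\right].
\end{equation}
The first term on the right vanishes for $a=\alpha$ and is negative for $a=1/2$.

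\subsection{The subsolution}
Let $\phi_a:=x_1^a|x|^{-a-\beta}$. With $Q=|x|^2$ and $2q=a+\beta$, identity \eqref{identity} reads
\begin{equation}\label{power}
\frac{\Lm\phi_a}{\phi_a}=\frac{a(a-1)+\mu}{x_1^2}+\frac{\lambda_a}{|x|^2},
\qquad \lambda_a:=(a+\beta)(\beta-a-n+2).
\end{equation}
If $p<p_c$ then $\lambda_\alpha>0$. Since $\phi_\alpha^{p-1}\le|x|^{-2}$, we get $\Lm\phi_\alpha\ge\lambda_\alpha\phi_\alpha^p$. Thus \emph{$\tau\phi_\alpha$ is a subsolution for all small $\tau>0$.}

\subsection{The supersolution}
Let $p<p_c$, so that $\alpha<\beta$. We use the same ansatz, with the variable $x_1$ stretched:
\[
\psi:=x_1^\alpha Q^{-q},\qquad Q:=Kx_1^2+|\xi|^2,\qquad q:=\frac{\alpha+\beta}{2},\qquad K:=\frac{q+1}{\alpha}>1.
\]
Then $K^{-q}\phi_\alpha\le\psi\le\phi_\alpha$, and
\begin{equation}\label{Q}
Q\ge x_1^2,\qquad \partial_1Q=2Kx_1,\qquad \Delta Q\ge0,\qquad |\nabla Q|^2\le4Q+4K^2x_1^2.
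\end{equation}
Insert \eqref{Q} into \eqref{identity} with $a=\alpha$. The constants $4(q+1)$ and $-4\alpha K$ in the bracket cancel. With $C:=4q(q+1)K^2$ we are left with
\begin{equation}\label{super}
\frac{\Lm\psi}{\psi}\le\frac CQ\cdot\frac{x_1^2}{Q}\le\frac CQ\Big(\frac{x_1^2}{Q}\Big)^{\alpha/\beta}=C\psi^{p-1}.
\end{equation}
Thus \emph{$A\psi$ is a supersolution for all $A\ge C^{1/(p-1)}$.}

\section{Separable solutions: proofs of Theorems \ref{thm-main} and \ref{thm-non}}\label{s-sep}

\subsection{Existence}
We use two classical facts about a ball $B$ with $\overline B\subset\R^n_+$ and functions in $C^2(B)\cap C(\overline B)$.
\begin{itemize}
\item[(a)] A subsolution that lies below a supersolution on $\partial B$ does so in $B$.
\item[(b)] The equation $\Lm u=u^p$ has a nonnegative solution in $B$ for any nonnegative continuous boundary values.
\end{itemize}
The Hardy potential plays no role here. The substitution $u=x_1^\alpha w$ leads to
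\[\Delta w+2\alpha x_1^{-1}\partial_1w=x_1^{\alpha(p-1)}w^p,\]
whose coefficients are smooth in $\overline B$ and whose right side increases with $w$. Hence (a) is the weak maximum principle \cite[Theorem 3.1]{GT}. Fact (b) is obtained by monotone iteration \cite{Sa} between $w=0$ and a large constant, the linear problems being solved by \cite[Theorem 6.13]{GT}.

\begin{lemma}\label{l-ext}
Let $\underline u\le\overline u$ be a separable subsolution and a separable supersolution. Among the solutions of \eqref{P} between $\underline u$ and $\overline u$ there is a least one $u_*$ and a greatest one $u^*$. Both are separable.
\end{lemma}

\begin{proof}
The balls $B_j$ with centre $(j,0)$ and radius $j-1/j$, $j\ge2$, increase to $\R^n_+$. Let $u_j$ be the solution in $B_j$ that equals $\underline u$ on $\partial B_j$. By (a), $\underline u\le u_j\le V$ in $B_j$ for every supersolution $V\ge\underline u$. Taking $V=u_{j+1}$ and $V=\overline u$, we see that the sequence increases and is locally bounded. By interior elliptic estimates its limit $u_*$ is a solution, and it lies below every solution $V\ge\underline u$. The boundary values $\overline u$ lead in the same way to $u^*$.

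A function is separable if and only if it is fixed by all the maps
\[u\mapsto s^\beta u(sx_1,sO\xi),\qquad s>0,\quad O\in \mathrm O(n-1).\]
These maps preserve the order and permute the solutions between $\underline u$ and $\overline u$. They therefore fix $u_*$ and $u^*$.
\end{proof}

\subsection{Uniqueness}
The quotient of two solutions need not attain its supremum. Adding a small multiple of $\phi_{1/2}$ to the denominator removes this difficulty.

\begin{lemma}\label{l-comp}
Let $p>1$. Let $u$ be a separable subsolution with $u\le c\phi_\alpha$, and let $v$ be a positive separable supersolution. Then $u\le v$.
\end{lemma}

\begin{proof}
Assume $u\not\equiv0$, and put $h:=\phi_{1/2}$ and $S:=\{x\in\R^n_+:|x|=1\}$. By \eqref{power} and $\mu<1/4$, the function $\Lm h$ is negative on $S$ outside a compact subset. Hence $\Lm h\le Mv^p$ on $S$ for some $M>0$.

For $\epsilon>0$ the quotient $u/(v+\epsilon h)$ is constant along rays from the origin. On $S$ it is at most $c\epsilon^{-1}x_1^{\alpha-1/2}$, which tends to zero with $x_1$. So it attains its maximum $k>0$ over $\R^n_+$ at a point of $S$. At this point $u-k(v+\epsilon h)$ has a maximum equal to zero, and therefore
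\[
(kv)^p\le u^p\le\Lm u\le k\,\Lm(v+\epsilon h)\le k(1+\epsilon M)v^p.
\]
Thus $k^{p-1}\le1+\epsilon M$, that is, $u\le(1+\epsilon M)^{1/(p-1)}(v+\epsilon h)$ in $\R^n_+$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For all small $\tau>0$ and large $A$, Lemma \ref{l-ext} applies to the pair $\tau\phi_\alpha\le A\psi$ of Section \ref{s-barriers}, and Lemma \ref{l-comp} gives $u^*\le u_*$. So there is exactly one solution between $\tau\phi_\alpha$ and $A\psi$. It is separable and satisfies \eqref{bound}. Any two solutions that satisfy \eqref{bound} lie between one such pair, and hence coincide.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Now $\lambda_\alpha\le0$, so by \eqref{power} every positive multiple of $\phi_\alpha$ is a supersolution. By Lemma \ref{l-ext} there is a greatest solution $u^*$ between $0$ and $c\phi_\alpha$, and it is separable. By Lemma \ref{l-comp}, $u^*\le\tau\phi_\alpha$ for every $\tau>0$. Hence $u^*=0$.
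\end{proof}

\section{Prescribed singular sets: proof of Theorem \ref{thm-set}}\label{s-set}

Let $d(x):=\operatorname{dist}(x,F)$, so that $d(x)^2=x_1^2+d(0,\xi)^2$. We keep $q$, $K$ and $C$ from Section \ref{s-barriers} and set $\tau:=\lambda_\alpha^{1/(p-1)}$. The continuous function
\[
\underline u(x):=\tau x_1^\alpha d(x)^{-2q}=\sup_{y\in F}\tau\phi_\alpha(x-y)
\]
is a supremum of subsolutions.

To find supersolutions above $\underline u$, note that \eqref{super} holds for every smooth $Q$ that satisfies \eqref{Q}. Fix $\zeta\in C^\infty(\R^{n-1})$ with support in $\{|\xi|\le1/2\}$ and $\zeta(0)>0$. After multiplying it by a small constant we have
\[|\zeta|\le\tfrac12,\qquad|\nabla\zeta|\le1,\qquad\Delta(\zeta^2)\ge-2.\]
For $\eta\in\R^{n-1}$ put $R:=d(0,\eta)$ and
\[
Q_\eta(x):=Kx_1^2+R^2\,\zeta\Big(\frac{\xi-\eta}{R}\Big)^2,
\]
where the last term is omitted if $R=0$. Then $Q_\eta$ satisfies \eqref{Q}. Moreover $d(0,\xi)\ge R/2$ wherever the last term is nonzero. Hence
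\begin{equation}\label{Qd}
Q_\eta\le Kd^2\quad\text{in }\R^n_+,\qquad\quad Q_\eta\ge\zeta(0)^2d^2\quad\text{on the half-line }\xi=\eta.
\end{equation}
With $A:=\max\{C^{1/(p-1)},\tau K^q\}$, each function $\overline u_\eta:=Ax_1^\alpha Q_\eta^{-q}$ is therefore a supersolution above $\underline u$.

As in Lemma \ref{l-ext}, let $u_j$ be the solution in $B_j$ that equals $\underline u$ on $\partial B_j$. Applying (a) to each $\tau\phi_\alpha(\cdot-y)$ and each $\overline u_\eta$, we get $\underline u\le u_j\le\overline u_\eta$, and then $u_j\le u_{j+1}$ in $B_j$. The limit is a solution $U$ with $\underline u\le U\le\overline u_\eta$ for every $\eta$. At the point $x=(x_1,\xi)$ we choose $\eta=\xi$, and \eqref{Qd} gives
\[
\tau\,x_1^\alpha d(x)^{-\alpha-\beta}\le U(x)\le A\,\zeta(0)^{-\alpha-\beta}\,x_1^\alpha d(x)^{-\alpha-\beta}.
\]
This is \eqref{boundF}, with constants depending only on $n$, $\mu$ and $p$. Since $p<p_c$ forces $n<\beta+2$, they can be chosen independent of $n$. \qed

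\end{document}
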